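\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}[section]
\newtheorem{lemma}[prop]{Lemma}
\newtheorem{corollary}[prop]{Corollary}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\tors}{tors}
\newcommand{\Coh}{\mathbf{Coh}}
\newcommand{\Sub}{\mathbf{Sub}}
\newcommand{\bL}{\mathbf L}\newcommand{\bP}{\mathbf P}
\newcommand{\bQ}{\mathbf Q}\newcommand{\bT}{\mathbf T}
\newcommand{\be}{\mathbf e}
\newcommand{\OO}{\mathcal O}\newcommand{\PP}{\mathbb P}
\newcommand{\Gm}{\mathbb G_m}
\newcommand{\cU}{\mathcal U}\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}\newcommand{\cY}{\mathcal Y}
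\newcommand{\cZ}{\mathcal Z}\newcommand{\cS}{\mathcal S}
\newcommand{\cT}{\mathcal T}\newcommand{\cP}{\mathcal P}
\newcommand{\cK}{\mathcal K}

\title{A functional equation for derived categories of hyperquot schemes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Hyperquot schemes of complete flags on a curve are the fibres of Laumon's compactification, and their generating series is an Eisenstein series. We lift the functional equation of this series to categories of perfect complexes. For every simple reflection we construct a semiorthogonal decomposition comparing a hyperquot scheme with the one of reflected degree. The result holds in every genus and for every coherent sheaf, provided the hyperquot schemes are given their derived structure. As a by-product, we find full exceptional collections on a family of hyperquot schemes of the projective line which contains all Laumon spaces of $\mathrm{SL}_3$.
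\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Overview}
Let $C$ be a smooth connected complex projective curve of genus $g$, with canonical bundle $\omega$ and Jacobian $J$. Let $V$ be a coherent sheaf of rank $N$ on $C$, and let $\be=(e_1,\ldots,e_N)$ be integers with sum $\deg V$. We write $\bL_{\be}(V)$ for the derived hyperquot scheme of flags
\begin{equation}\label{flag}
0=E_0\subset E_1\subset\cdots\subset E_N=V
\end{equation}
in which $E_i/E_{i-1}$ has rank $1$ and degree $e_i$. For $C=\PP^1$ and $V=\OO^{\oplus N}$ it is a smooth projective variety, the \emph{Laumon space}.

Laumon \cite{Lau} introduced these spaces in order to geometrise the Eisenstein series of $\GL_N$. Such series satisfy one functional equation for each $k=1,\ldots,N-1$. It exchanges $\be$ with
\[
s_k\cdot\be=(e_1,\ldots,e_k+\chi_k,\,e_{k+1}-\chi_k,\ldots,e_N),\qquad \chi_k=e_{k+1}-e_k+2-2g .
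\]
The functional equations have been lifted to constructible sheaves \cite{Lau,BG} and to the Grothendieck ring of varieties \cite{Kap00}. This paper answers the corresponding question for coherent sheaves: how are the derived categories of $\bL_{\be}(V)$ and $\bL_{s_k\cdot\be}(V)$ related?

If $k=1$ and $V$ is locally free, the two spaces are projectivisations of a perfect complex and of its shifted dual, so the answer is given by the projectivisation formula \cite{JL,Jia}. For $k\geqslant2$ this description fails, because $E_{k+1}/E_{k-1}$ may have torsion. To our knowledge, no comparison was available in that case.

\subsection{Main results}

\subsubsection{The functional equation}
For $n\geqslant0$, let $\bP_{\be,k,n}(V)$ be the derived hyperquot scheme of flags \eqref{flag} in which $E_i$ has the same rank and degree as before for all $i\neq k$, while $E_k/E_{k-1}$ is a torsion sheaf of length $n$. It is empty for $n\gg0$.

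\begin{thm}\label{A}
Assume $\chi_k\geqslant0$. Then $\Perf(\bL_{\be}(V))$ has a semiorthogonal decomposition consisting of one copy of $\Perf(\bL_{s_k\cdot\be}(V))$ and, for every $n\geqslant0$, of $\chi_k$ copies of $\Perf(J\times\bP_{\be,k,n}(V))$.
\end{thm}

The reflection $s_k$ changes the sign of $\chi_k$, so the theorem covers every pair of reflected degrees. Moreover, $s_k$ acts by a transposition on the integers $e_i+i(2-2g)$. Thus the category attached to their decreasing rearrangement embeds in the category attached to any other point of the orbit.

\subsubsection{The relative statement}
Theorem \ref{A} is a consequence of a result about families of sheaves of rank $2$. Given a flat family $F$ of sheaves on $C$, denote by $\bQ_e(F)$ the relative derived Quot scheme of subsheaves of rank $1$ and degree $e$, and by $\bT_n(F)$ that of torsion subsheaves of length $n$.

\begin{thm}\label{B}
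Let $S'$ be a quasicompact separated derived scheme, and let $F$ be an $S'$-flat family of coherent sheaves on $C$ of rank $2$ and degree $d$. Assume $\chi=d-2e+2-2g\geqslant0$. Then $\Perf(\bQ_e(F))$ has an $S'$-linear semiorthogonal decomposition consisting of one copy of $\Perf(\bQ_{e+\chi}(F))$ and, for every $n\geqslant0$, of $\chi$ copies of $\Perf(J\times\bT_n(F))$.
\end{thm}

Here is an outline of the proof. The two Quot schemes parametrise, respectively, injections $M\to F\otimes\omega$ and surjections $F\to M$, where $M$ has rank $1$ and degree $e+2g-2$. The complexes governing these two kinds of maps are Serre dual. Hence both categories are singularity categories of one function $w$, restricted to two open substacks of a smooth stack $\cX$. We pass from the first substack to the second by a chain of flips followed by a flop. The $n$-th flip splits off $\chi$ copies of $\Perf(J\times\bT_n(F))$. The flop is locally modelled on a symmetrically framed Jordan quiver, and it does not change the category.

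\subsubsection{Exceptional collections}
The chain of flips exists for sheaves $F$ of any rank $r\geqslant 2$. On the projective line it leads to the following result.

\begin{thm}\label{C}
Let $C=\PP^1$ and $N\geqslant3$. For any choice of degrees, the hyperquot scheme of flags $E_1\subset E_2\subset\OO^{\oplus N}$ with $E_i$ of rank $i$ has a full exceptional collection. In particular, so does every Laumon space of $\mathrm{SL}_3$.
\end{thm}

\subsection{Amplifications}
Theorem \ref{B} applies to any moduli space in which a subsheaf of rank $1$ moves freely inside a sheaf of rank $2$ on a curve. For instance, Theorem \ref{A} holds, with the same proof, for partial flags having two consecutive subquotients of rank $1$.

Two questions are not settled here. We do not prove braid relations among the embeddings of Theorem \ref{A}. We also do not obtain full exceptional collections on Laumon spaces of $\mathrm{SL}_N$ for $N\geqslant4$. Theorem \ref{A} only reduces that problem to the spaces $\bP_{\be,k,n}(\OO^{\oplus N})$, since a Laumon space with all $\chi_k\leqslant0$ is empty.

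\subsection{Relation to existing literature}
The prototype of Theorem \ref{A} is Toda's decomposition of the derived category of $\Sym^nC$ into copies of that of $J$ and one copy of that of $\Sym^{2g-2-n}C$ \cite{Tod1}, see also \cite{JL,BK}. It lifts the functional equation of the zeta function of $C$. Derived categories of Quot schemes of points on curves were decomposed by Toda \cite{Tod3} and by Marian--Negu\c{t} \cite{MN}. For the motives and the cohomology of hyperquot schemes on curves, see \cite{MR,Kau}. The derived structure we use is the one defined by Monavari--Pavia--Ricolfi \cite{MPR}.

The method of comparing quasismooth derived schemes by Koszul duality followed by wall-crossing is due to Toda \cite{Tod1,Tod2}. Our wall-crossings rely on the window theorems of Halpern-Leistner \cite{HL}, Ballard--Favero--Katzarkov \cite{BFK} and Halpern-Leistner--Sam \cite{HLS}. The flips in Lemma \ref{quot} go back to Thaddeus \cite{Tha} and Bertram--Daskalopoulos--Wentworth \cite{BDW}.

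\subsection{Organisation of contents}
Section \ref{s2} recalls the moduli stacks and the categorical tools we need. In Section \ref{s3} we construct the pair $(\cX,w)$, identify its two extreme chambers, and analyse the flips and the flop. Section \ref{s4} contains the proofs of the three theorems.

\medskip\noindent\textbf{Conventions.}
We work over $\mathbb C$ and fix a line bundle $\OO(1)$ of degree $1$ on $C$. A \emph{smooth quotient stack} is a stack $[X/G]$ with $X$ smooth quasiprojective and $G$ reductive. Categories are idempotent complete stable $\infty$-categories, and `$S$-linear' means linear over $\Perf(S)$. We put $\Theta=[\mathbb A^1/\Gm]$. The torsion subsheaf of $M$ is $\tors M$, and $\chi(-,-)$ is the Euler form of $C$.

\section{Background}\label{s2}

\subsection{Derived Quot and hyperquot schemes}
The stack $\Coh_{r,d}$ of coherent sheaves on $C$ of rank $r$ and degree $d$ is smooth. Its quasicompact open substacks are smooth quotient stacks, presented by open subsets of Quot schemes. The stack of exact sequences
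\[
0\to E\to F\to F/E\to0
\]
with fixed ranks and degrees is also smooth. It is projective over $\Coh_{r,d}$, and its dimension is $\dim\Coh_{r,d}+\chi(E,F/E)$. As $\Ext^2$ vanishes on $C$, both stacks agree with their derived versions (see e.g.~\cite{PS}).

For a family $F$ classified by $S'\to\Coh_{r,d}$, let $\Sub_{r',e}(F)\to S'$ be the derived pullback of the stack of sequences in which $E$ has rank $r'$ and degree $e$. By definition,
\[
\bQ_e(F)=\Sub_{1,e}(F),\qquad \bT_n(F)=\Sub_{0,n}(F).
\]
If $S'$ is open in $\Coh_{r,d}$, these stacks are smooth of dimension $\dim S'+\chi(E,F/E)$.

The derived hyperquot scheme \cite{MPR} represents flags of flat quotients of $V$ over derived bases, or equivalently the flags of their kernels. After fixing ranks and degrees, its truncation is projective. Let $S'$ be the derived hyperquot scheme obtained by omitting the $k$-th member of the flag. Inserting $E_k$ between $E_{k-1}$ and $E_{k+1}$ amounts to choosing a flat quotient of $E_{k+1}/E_{k-1}$. Therefore
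\begin{equation}\label{forget}
\bL_{\be}(V)\simeq\bQ_{e_k}(E_{k+1}/E_{k-1}),\qquad
\bP_{\be,k,n}(V)\simeq\bT_n(E_{k+1}/E_{k-1})
\end{equation}
over $S'$.

Suppose $\cU\to S$ is a morphism of smooth quotient stacks and $S'\to S$ is a quasicompact separated derived scheme. By \cite[Thm.~1.2]{BFN},
\begin{equation}\label{basechange}
\Perf(\cU\times_SS')\simeq\Perf(\cU)\otimes_{\Perf(S)}\Perf(S'),
\end{equation}
where the fibre product is derived. Hence $S$-linear semiorthogonal decompositions can be pulled back to $S'$.

\subsection{Singularity categories}
Let $\cU$ be a smooth quotient stack with a morphism $w\colon\cU\to\Theta$, that is, with a section $w$ of a line bundle $\Lambda$. Let $Z(w)$ be its derived zero locus, and set
\[
\Sing(\cU)=\mathrm D^{\mathrm b}_{\mathrm{coh}}(Z(w))/\Perf(Z(w)).
\]

\begin{lemma}\label{sing}
Let $S$ be a smooth quotient stack, and let all stacks below be smooth quotient stacks over $S$.
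\begin{enumerate}
\item An $(S\times\Theta)$-linear decomposition $\Perf(\cU)=\langle\Perf(\cU^i)\rangle_i$ induces an $S$-linear decomposition $\Sing(\cU)=\langle\Sing(\cU^i)\rangle_i$.
\item If an open substack $\cU'\subset\cU$ contains all points at which $w$ and $dw$ vanish, then restriction gives $\Sing(\cU)\simeq\Sing(\cU')$.
\item Let $\mathcal V$ be a vector bundle on $\mathcal B$, and let $\sigma$ be a regular section of $\mathcal V^\vee$ with smooth zero locus $Z(\sigma)$. Let $\cU$ be the total space of $\mathcal V\otimes\Lambda$ over $\mathcal B\times B\Gm$, where $\Lambda$ is the universal line, and let $w$ be the pairing with $\sigma$. Then there is an $S$-linear equivalence $\Sing(\cU)\simeq\Perf(Z(\sigma))$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $R\in\Perf(\Theta)$ be the structure sheaf of the origin. Since $\cU$ is smooth, $\mathrm D^{\mathrm b}_{\mathrm{coh}}(Z(w))$ is the category of $R$-modules in $\Perf(\cU)$. Its subcategory $\Perf(Z(w))$ is generated by the free modules. The projection functors of a $\Theta$-linear decomposition act on $R$-modules and preserve the free ones. So the decomposition passes to both categories and to their quotient, proving (1).

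In (2), restriction on $\mathrm D^{\mathrm b}_{\mathrm{coh}}$ is the quotient by the complexes supported outside $\cU'$. These are perfect, being supported in the smooth locus of $Z(w)$. Restriction also sends $\Perf$ onto a generating subcategory of $\Perf$, and the claim follows.

Part (3) is Isik's Koszul duality theorem \cite{Isi}, in the equivariant form of \cite[\S4]{Hir}.
\end{proof}

\subsection{Windows}
Let $\cW=[X/G]$ be a smooth quotient stack, $\lambda$ a cocharacter of $G$, and $Z$ a union of components of $X^\lambda$ stable under the centraliser $G^\lambda$. Let $Y^\pm$ be the attracting sets of $Z$ for $\lambda^{\pm1}$, and let $P^\pm\subset G$ be the associated parabolic subgroups. Put
\[
\cZ=[Z/G^\lambda],\qquad\cS^\pm=[Y^\pm/P^\pm].
\]
We write $\Perf(\cZ)_i$ for the complexes of $\lambda$-weight $i$.

\begin{prop}[\cite{HL,BFK}]\label{window}
Assume that $\cS^\pm\to\cW$ are closed immersions of codimensions $c^+\geqslant c^-$, and that all $\lambda$-weights of their normal bundles are $\pm1$. Then $\Perf(\cW\setminus\cS^+)$ has a semiorthogonal decomposition consisting of $\Perf(\cW\setminus\cS^-)$ and of $c^+-c^-$ categories of the form $\Perf(\cZ)_i$. It is linear over $[X'/G']$ for any morphism $\cW\to[X'/G']$ induced by a homomorphism $G\to G'$ which kills $\lambda$.
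\end{prop}

\begin{proof}
Normalise weights so that the conormal bundle of $\cS^-$ has weight $1$. Let $\mathcal C_c\subset\Perf(\cW)$ consist of the complexes whose restriction to $\cZ$ has weights in $[0,c)$. We use \cite[Thm.~2.10, Amplification 2.11]{HL}. First, restriction identifies $\mathcal C_{c^\pm}$ with $\Perf(\cW\setminus\cS^\pm)$. Secondly, the complexes with nonnegative weights form the category
\[
\langle\mathcal C_{c^-},\Perf(\cZ)_0,\Perf(\cZ)_1,\ldots\rangle,
\]
where $\Perf(\cZ)_i$ is embedded by pulling back to $\cS^-$ and pushing forward. A nonzero object of this copy of $\Perf(\cZ)_i$ has highest weight exactly $i+c^-$. Considering the largest $i$ that occurs in a given complex, we see that $\mathcal C_{c^+}$ is generated by $\mathcal C_{c^-}$ and the components with $i<c^+-c^-$. All the categories and functors involved are linear over $[X'/G']$.
\end{proof}

We also need a case of the magic window theorem.

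\begin{prop}[{\cite[Thm.~3.2]{HLS}}]\label{magic}
Let $U=\bigoplus U_x$ be a finite dimensional vector space, $G=\prod\GL(U_x)$ and $c\geqslant1$. Let $X$ be the direct sum of $\mathfrak g\oplus(U\oplus U^\vee)^{\oplus c}$ and a trivial representation. Let $X^{\mathrm{ss}}$ be the semistable locus for $\det U$ or for $(\det U)^{-1}$. Then the bundle
\[
\OO_X\otimes\bigl(\textstyle\bigwedge^\bullet U\bigr)^{\otimes(c-1)}
\]
generates $\Perf([X^{\mathrm{ss}}/G])$, and its derived endomorphisms on $[X/G]$ and on $[X^{\mathrm{ss}}/G]$ coincide.
\end{prop}

\begin{proof}
The representation $X$ is quasi-symmetric. In the notation of \cite{HLS} one has $\eta_\lambda=c\sum|\lambda_i|$, so the polytope $\overline\nabla$ is the cube $[-c/2,c/2]^{\dim U}$. The characters $(\det U)^{\pm1}$ are generic. The translate $[-1/2,c-1/2]^{\dim U}$ has no lattice point on its boundary. Its dominant weights are exactly the highest weights that occur in $(\bigwedge^\bullet U)^{\otimes(c-1)}$.
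\end{proof}

\section{The Landau--Ginzburg model}\label{s3}

\subsection{Construction}
Fix integers $r\geqslant2$, $d$ and $e$, and set
\[
m=e+2g-2,\qquad\chi=d-re+r(1-g).
\]
We assume $\chi\geqslant0$. Let $S\subset\Coh_{r,d}$ be a quasicompact open substack, with universal sheaf $F$. By boundedness there is $\ell\geqslant0$ such that, for all $s\in S$,
\begin{equation}\label{ell}
\operatorname{length}(\tors F_s)\leqslant\ell,\qquad
\deg I\geqslant m-\ell\ \text{ for every line bundle quotient $I$ of $F_s$}.
\end{equation}
Call a sheaf $M$ \emph{regular} if it is torsion, or if it has rank $1$ and $\deg(M/\tors M)\geqslant m-2\ell$. Choose $\nu\gg0$ such that all the $F_s(\nu)$, and all the $M(\nu)$ with $M$ regular, are globally generated and have no $\mathrm H^1$. Evaluation of sections gives a resolution
\[
0\to A\to B\to F\to0,\qquad B_s=\mathrm H^0(F_s(\nu))\otimes\OO(-\nu),
\]
by vector bundles on $S\times C$. Let $b>r$ be the rank of $B$. From now on we omit the index $s$. For regular $M$ we have $\Ext^1(B,M)=0$, and therefore also $\Ext^1(A,M)=0$.

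Let $\cX$ be the stack of tuples $(s,M,\Lambda,t,p)$, where $s\in S$, the sheaf $M$ has rank $1$, degree $m$ and torsion of length at most $\ell$, $\Lambda$ is a line, and
\[
t\colon B\to M,\qquad p\colon\Hom(A,M)\to\Lambda
\]
are a morphism of sheaves and a linear map. This is a vector bundle over an open substack of $S\times\Coh_{1,m}\times B\Gm$, and it is a smooth quotient stack. We define
\[
w=p(t|_A)\colon\cX\to\Theta .
\]

We say that $p$ \emph{kills} a subsheaf $M'\subset M$ if it vanishes on $\Hom(A,M')$. Suppose $M'$ is regular and killed by $p$. Then $p$ descends to a map $\bar p$ on $\Hom(A,M/M')$, and the following hold.
\begin{itemize}
\item[(K1)] The preimage of a subsheaf killed by $\bar p$ is killed by $p$.
\item[(K2)] If $p$ kills $M''$ and $M''\cap M'$ is regular, then $\bar p$ kills the image of $M''$.
\end{itemize}
Consider the following conditions on a point of $\cX$.
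\begin{itemize}
\item[(a)] $p$ kills no nonzero torsion subsheaf.
\item[(b$_n$)] $p$ kills no subsheaf of finite colength smaller than $n$.
\item[(c$_n$)] $t$ does not factor through a torsion subsheaf of length at least $n$.
\end{itemize}
For $0\leqslant n\leqslant\ell+1$ they involve only regular subsheaves, and they are open by the properness of relative Quot schemes. Let $\cU_n\subset\cX$ be the open substack defined by (a), (b$_n$) and (c$_n$). Thus $\cU_0$ is the locus where (a) holds and $t$ is generically surjective, whereas $\cU_{\ell+1}$ imposes no condition on $t$. Finally, let $\cU_{\mathrm{sur}}\subset\cX$ be the open substack where $t$ is surjective.

For $n\geqslant0$, let $\cY_n$ be the stack of tuples $(s,T,\Lambda,t,p)$ defined in the same way, but with a torsion sheaf $T$ of length $n$ in place of $M$, and subject to (a). It carries a function $w$ given by the same formula.

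\subsection{The extreme chambers}

\begin{prop}\label{ends}
There are $S$-linear equivalences
\[
\Sing(\cU_{\ell+1})\simeq\Perf(\bQ_e(F)),\qquad
\Sing(J\times\cY_n)\simeq\Perf(J\times\bT_n(F)).
\]
If $r=2$, there is also an $S$-linear equivalence $\Sing(\cU_{\mathrm{sur}})\simeq\Perf(\bQ_{e+\chi}(F))$.
\end{prop}

\begin{proof}
In each case we apply Lemma \ref{sing}(3).

Replace $M$ by $M\otimes\Lambda^{-1}$. Then $p$ becomes scalar valued and $t$ becomes an element of $\Hom(B,M)\otimes\Lambda$. So $\cU_{\ell+1}$ is the total space of $\Hom(B,M)\otimes\Lambda$ over $\mathcal B\times B\Gm$, where $\mathcal B$ is the stack of triples $(s,M,p)$ satisfying (a) and (b$_{\ell+1}$). The function $w$ is the pairing with the image $\sigma\in\Hom(B,M)^\vee$ of $p$.

By relative Serre duality, the complex $\Hom(A,M)^\vee\to\Hom(B,M)^\vee$ computes $\mathbf R\!\Hom(M,F\otimes\omega)$, compatibly with base change. Hence $Z(\sigma)$ parametrises morphisms $u\colon M\to F\otimes\omega$. The same duality applies to a regular subsheaf $M'\subset M$, and shows that $p$ kills $M'$ exactly when $u|_{M'}=0$. If $\ker u$ has rank $1$, then its colength is at most $\ell$ by \eqref{ell}. So conditions (a) and (b$_{\ell+1}$) together say that $u$ is injective. Conversely, every subsheaf of $F\otimes\omega$ has torsion of length at most $\ell$. Setting $E=M\otimes\omega^{-1}$, we obtain $Z(\sigma)=\bQ_e(F)$.

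This stack is smooth, and the expected dimension of $Z(\sigma)$ is
\[
\dim S-\chi(M,M)+\chi(A,M)-\chi(B,M)=\dim S+\chi(E,F/E)=\dim\bQ_e(F).
\]
Thus $\sigma$ is regular and the first equivalence follows. The second is proved identically, with $T$ in place of $M$ and with an additional factor $J$.

Now let $r=2$. The stack $\cU_{\mathrm{sur}}$ is the total space of $\Hom(A,M)^\vee\otimes\Lambda$ over $\mathcal B'\times B\Gm$, where $\mathcal B'$ parametrises triples $(s,M,t)$ with $t$ surjective. Here $w$ is the pairing with $\sigma'=t|_A$. The zero locus of $\sigma'$ parametrises surjections $F\to M$. By \eqref{ell}, the bound on the torsion of $M$ is automatic for these. Their kernels have rank $1$ and degree $d-m=e+\chi$, so $Z(\sigma')=\bQ_{e+\chi}(F)$. Its dimension is $\dim S-\chi(M,M)+\chi(F,M)$, which is again the expected one.
\end{proof}

\subsection{The flips}

\begin{prop}\label{flip}
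For $0\leqslant n\leqslant\ell$, the category $\Perf(\cU_{n+1})$ has an $(S\times\Theta)$-linear semiorthogonal decomposition consisting of $\Perf(\cU_n)$ and of $\chi+(r-2)n$ copies of $\Perf(J\times\cY_n)$.
\end{prop}

\begin{proof}
Let $\cW_n\subset\cX$ be defined by (a), (b$_n$) and (c$_{n+1}$). We apply Proposition \ref{window} to $\cW_n$.

\emph{Step I: the fixed locus.} Present $\cW_n$ as a quotient stack by choosing a presentation of $S$ and adding bases of $\Lambda$ and of $\mathrm H^0(M(\nu))$. Let $\lambda$ fix $n$ of the basis vectors of $\mathrm H^0(M(\nu))$ and scale the others with weight $1$. At a fixed point the sheaf splits accordingly, $M=T\oplus L$, with $t(B)\subset T$ and with $L$ killed by $p$. Let $Z$ be the open and closed part of the fixed locus on which $T$ is torsion. There $T$ has length $n$, and by (a) the sheaf $L$ is a line bundle of degree $m-n$.

Limits under $\lambda^{\pm1}$ are associated graded objects \cite[Lemma 4.4.3]{HuL}. So the attracting stacks parametrise points of $\cW_n$ equipped with an exact sequence
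\begin{align*}
\cS^+&\colon\quad 0\to L\to M\to T\to0,\qquad p\text{ kills }L,\\
\cS^-&\colon\quad 0\to T\to M\to L\to0,\qquad t(B)\subset T,
\end{align*}
whose graded object lies in $\cZ$.

\emph{Step II: the stratum $\cS^+$.} Take a point of $\cW_n$ and a subsheaf $L\subset M$ of colength $n$ killed by $p$. By (a), $L$ is a line bundle. By (b$_n$) and (K1), the induced map $\bar p$ on $T=M/L$ satisfies (a). We thus get a point of $\cY_n$.

Conversely, take a point of $\cY_n$, an extension $M$ of $T$ by a line bundle $L$ of degree $m-n$, and a lift of $t$ to $M$. Let $M''\subset M$ be killed by $p$, and assume it is torsion or of colength at most $n$. Then $M''\cap L$ is zero or a line bundle of degree at least $m-2n$, so it is regular. By (K2) we get $M''\subset L$. This proves (a) and (b$_n$), and shows that $L$ is the only subsheaf of colength $n$ killed by $p$. Condition (c$_{n+1}$) holds because $\tors M$ embeds in $T$.

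It follows that $\cZ$ is the product of $\cY_n$ with the stack of line bundles of degree $m-n$. That is,
\[
\cZ\simeq B\Gm\times J\times\cY_n ,
\]
where $\lambda$ generates the stabiliser of the first factor. It also follows that $\cS^+$ is the locus, in the relative Quot scheme of length $n$ quotients of $M$, where the kernel is killed by $p$. This locus is closed, so $\cS^+\to\cW_n$ is proper. We have seen that it is injective.

A vertical tangent vector is a map $\phi\colon L\to T$ such that $\bar p$ vanishes on $\phi\circ\Hom(A,L)$. Since $\ker\phi$ is regular, $\bar p$ kills the image of $\phi$, and so $\phi=0$. Therefore $\cS^+\to\cW_n$ is a closed immersion. Its complement is $\cU_{n+1}$.

\emph{Step III: the stratum $\cS^-$.} Take a point of $\cW_n$ and a subsheaf $T\subset M$ of length $n$ containing $t(B)$. By (c$_{n+1}$) we have $T=\tors M$, so $T$ is unique and $L=M/T$ is a line bundle. Restricting $p$ gives a point of $\cY_n$.

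Conversely, take a point of $\cY_n$, an extension $M$ of a line bundle $L$ of degree $m-n$ by $T$, and an extension of $p$ to $\Hom(A,M)$. Conditions (a) and (c$_{n+1}$) are clear. A subsheaf killed by $p$ meets $T$ trivially, which gives (b$_n$).

As before, $\cS^-\to\cW_n$ is proper and injective. It is unramified because $\Hom(T,L)=0$. So it is a closed immersion, and its complement is $\cU_n$.

\emph{Step IV: the codimensions.} Along $\cZ$, the moving part of the tangent complex of $\cX$ has weights $\pm1$. Its two weight components are
\[
\mathbf R\!\Hom(T,L)[1]+\Hom(B,L)\qquad\text{and}\qquad\mathbf R\!\Hom(L,T)[1]+\Hom(A,L)^\vee\otimes\Lambda
\]
in K-theory. The first is tangent to $\cS^+$ and normal to $\cS^-$, and the second is normal to $\cS^+$. Hence
\[
c^-=\chi(B,L)+n,\qquad c^+=\chi(A,L)-n .
\]
By Serre duality and Riemann--Roch,
\[
c^+-c^-=\chi(L\otimes\omega^{-1},F)-2n=\chi+(r-2)n\geqslant0 .
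\]
Each $\Perf(\cZ)_i$ is equivalent to $\Perf(J\times\cY_n)$, and $\lambda$ is killed by the morphism to $S\times\Theta$. Proposition \ref{window} gives the result.
\end{proof}

Combining Lemma \ref{sing}(1) with Propositions \ref{ends} and \ref{flip}, we obtain the following.

\begin{corollary}\label{chain}
The category $\Perf(\bQ_e(F))$ has an $S$-linear semiorthogonal decomposition consisting of $\Sing(\cU_0)$ and, for $0\leqslant n\leqslant\ell$, of $\chi+(r-2)n$ copies of $\Perf(J\times\bT_n(F))$.
\end{corollary}

\subsection{The flop}

\begin{prop}\label{flop}
If $r=2$, there is an $S$-linear equivalence $\Sing(\cU_0)\simeq\Sing(\cU_{\mathrm{sur}})$.
\end{prop}

\begin{proof}
\emph{Step I: the wall.} A flat family of sheaves $M$ of rank $1$ has a canonical map $M\to\det M$. Indeed, if $M$ is the cokernel of a map $\varphi\colon K_1\to K_0$ of vector bundles of ranks $j$ and $j+1$, it is induced by the wedge product with $\bigwedge^j\varphi$. On each fibre its kernel is $\tors M$.

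Let $\delta\colon B\to\det M$ be the composite of this map with $t$. It is nonzero exactly when $t$ is generically surjective. In that case its image is isomorphic to the line bundle
\[
I=t(B)/\tors t(B).
\]
Let $\cW\subset\cX$ be the open substack where $\delta$ has cokernel of length at most $\ell$. Equivalently, $t$ is generically surjective and $\deg I\geqslant m-\ell$. Put
\[
\cU^+=\cU_{\mathrm{sur}}\subset\cW,\qquad\cU^-=\cU_0\cap\cW .
\]

The derivative of $w$ with respect to $p$ is $t|_A$. Thus at a critical point of $w$ in $\cU_0$ the line bundle $I$ is a quotient of $F$, and the point lies in $\cW$ by \eqref{ell}. Lemma \ref{sing}(2) gives $\Sing(\cU_0)\simeq\Sing(\cU^-)$. By Lemma \ref{sing}(1), it remains to construct an $(S\times\Theta)$-linear equivalence $\Perf(\cU^+)\simeq\Perf(\cU^-)$.

\emph{Step II: a good moduli space.} Let $\cP$ be the stack over $S\times B\Gm$ of pairs $(D,\delta)$, where $D$ is a line bundle of degree $m$ and $\delta\colon B\to D$ has cokernel of length at most $\ell$. It is open in a projective bundle over $S\times B\Gm\times J$. We claim that the natural morphism $\rho\colon\cW\to\cP$ is cohomologically affine.

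This can be checked after passing to an affine chart of $S\times B\Gm$ on which $\Lambda$ is trivial and $B=\OO(-\nu)^{\oplus b}$. Then $\cP$ is covered by the open sets $\cP_i=\{\delta_i\neq0\}$. Let $\mathcal H$ be the stack of injections $t_i\colon\OO(-\nu)\to M$ with $M\in\Coh_{1,m}$. Taking cokernels makes $\mathcal H$ a vector bundle over $\Coh_{0,m+\nu}$, with fibre $\Ext^1(T,\OO(-\nu))$ over $T$. The support map $\Coh_{0,m+\nu}\to\Sym^{m+\nu}C$ is a good moduli space. So the composite
\[
\mathcal H\to\Sym^{m+\nu}C,
\]
which records the divisor of $\delta_i$, is cohomologically affine.

Now $\rho^{-1}(\cP_i)$ is affine over $\mathcal H\times_{\Sym^{m+\nu}C}\cP_i$. Indeed, the remaining components $t_j$ of $t$ form an affine Hom scheme, and the condition that they induce the given $\delta_j$ is closed. The bound on $\tors M$ then holds automatically, and $p$ ranges over a vector bundle. This proves the claim.

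Let $W$ be the relative spectrum of $\rho_*\OO_\cW$. Then $\cW\to W$ is a good moduli space morphism \cite{Alp}, and the map $\cW\to S\times\Theta$ factors through it. In Steps III and IV we continue to work over an affine chart of $S\times B\Gm$.

\emph{Step III: the two chambers.} A map $\Theta\to\cW$ with given generic point is a decreasing filtration $M^{\geqslant i}$ such that $t(B)\subset M^{\geqslant0}$, such that $p$ kills $M^{\geqslant1}$, and such that the graded object lies in $\cW$. In particular, $\mathrm{gr}^iM$ is torsion for $i\neq0$. Let $H$ be the vector bundle on $\cW$ with fibre $\mathrm H^0(M(\nu))$. Up to a universal sign, the weight of $\det H$ at the origin is
\[
\mu=\sum_i i\cdot\operatorname{length}(\mathrm{gr}^iM).
\]

If $t$ is surjective, then $\mathrm{gr}^iM=0$ for $i<0$, so $\mu\geqslant0$. If it is not, the filtration with $\mathrm{gr}^0M=t(B)$ and $\mathrm{gr}^{-1}M=\operatorname{coker}t$ has $\mu<0$.

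If (a) holds, then $M^{\geqslant1}=0$, so $\mu\leqslant0$. If it does not, let $T'$ be the largest torsion subsheaf killed by $p$. It exists because $\Hom(A,-)$ is exact on torsion sheaves. The filtration with $\mathrm{gr}^1M=T'$ and $\mathrm{gr}^0M=M/T'$ has $\mu>0$.

Neither of these two filtrations changes $I$, so their graded objects lie in $\cW$. Hence $\cU^+$ and $\cU^-$ are the Hilbert--Mumford semistable loci of the two line bundles $(\det H)^{\pm1}$.

\emph{Step IV: the local model.} Apply the two degenerations of Step III in turn, and then degenerate the torsion summands to semisimple sheaves. This shows that a closed point $y\in\cW$ has the form
\[
M=M_0\oplus\bigoplus_{x\in C}U_x\otimes\OO_x ,
\]
where $t(B)=M_0$, the map $p$ kills the second summand, and $p$ satisfies (a) on $M_0$. An automorphism of $y$ is the identity on $t(B)$. Its component from the second summand to $M_0$ has image killed by $p$, so that component is zero. The stabiliser is therefore $G=\prod\GL(U_x)$.

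Put $U=\bigoplus U_x$. We have $\chi(M_0,\OO_x)=1$, $\chi(\OO_x,M_0)=-1$ and $\chi(\OO_x,\OO_{x'})=0$. The bundles $B$ and $A$ have ranks $b$ and $b-2$; this is where we use $r=2$. So, modulo trivial representations, the class of the tangent complex at $y$ is
\[
(U^\vee-U)+b\,U+(b-2)\,U^\vee=(b-1)(U+U^\vee).
\]
Consequently the tangent space $X$ at $y$ is as in Proposition \ref{magic}, with $c=b-1$.

By the \'etale slice theorem \cite[Thms.~1.2 and 4.12]{AHR}, the image of $y$ has an affine \'etale neighbourhood $W'\to W$, with an \'etale map $W'\to X/\!\!/G$, such that
\[
\cW\times_WW'\simeq[X/G]\times_{X/\!\!/G}W' .
\]
The fibre $H_y$ is the sum of $U$ and a trivial representation. After shrinking $W'$ we may assume $H\simeq\OO\otimes H_y$, since an isomorphism at the closed point lifts by cohomological affineness. By Step III, the substacks $\cU^\pm$ then correspond to the two semistable loci in Proposition \ref{magic}.

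\emph{Step V: gluing.} Consider the vector bundle
\[
\cT=\bigl(\textstyle\bigwedge^\bullet H\bigr)^{\otimes(b-2)},
\]
which is defined on the whole of $\cW$. For an affine scheme $W''$ over $W$, let $\mathcal G(W'')\subset\Perf(\cW\times_WW'')$ be the thick subcategory generated by $\cT$. Suppose $W''$ is flat over one of the charts $W'$ of Step IV. Proposition \ref{magic} and flat base change show that the restriction functors
\[
\mathcal G(W'')\to\Perf(\cU^\pm\times_WW'')
\]
are equivalences.

Finitely many charts $W'$ form a smooth cover of the stack $W$. Since $W$ has affine diagonal, the terms of the \v{C}ech nerve of this cover are affine, and they are flat over the charts. Passing to the limit over the nerve, we obtain $W$-linear equivalences
\[
\Perf(\cU^+)\simeq\lim\mathcal G\simeq\Perf(\cU^-).
\]
They are $(S\times\Theta)$-linear by Step II.
\end{proof}

\section{Proof of Theorems \ref{A}, \ref{B} and \ref{C}}\label{s4}

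\subsection{The functional equation}

\begin{proof}[Proof of Theorem \ref{B}]
The classifying map of the family factors through a quasicompact open substack $S\subset\Coh_{2,d}$. Apply Corollary \ref{chain} to the universal sheaf over $S$. Since $r=2$, every $\Perf(J\times\bT_n(F))$ with $n\leqslant\ell$ occurs $\chi$ times, and $\bT_n(F)$ is empty for $n>\ell$. By Propositions \ref{flop} and \ref{ends}, the remaining component is
\[
\Sing(\cU_0)\simeq\Sing(\cU_{\mathrm{sur}})\simeq\Perf(\bQ_{e+\chi}(F)).
\]
This proves the statement over $S$. The statement over $S'$ follows from \eqref{basechange}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
Let $S'$ be the derived hyperquot scheme obtained by omitting $E_k$. It is the same for $\be$ and for $s_k\cdot\be$. Apply Theorem \ref{B} with $F=E_{k+1}/E_{k-1}$, $d=e_k+e_{k+1}$ and $e=e_k$. Then $\chi=\chi_k$, and \eqref{forget} identifies all the components.
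\end{proof}

\subsection{The projective line}
Let $C=\PP^1$. The sheaf $\OO^{\oplus N}$ is rigid, so its classifying map to $\Coh_{N,0}$ is smooth. The stack of all flags of coherent sheaves is smooth too. Hence the derived hyperquot schemes of $\OO^{\oplus N}$ are smooth projective varieties.

\begin{lemma}\label{quot}
For $N\geqslant2$ and $d\geqslant0$, the variety $\Sub_{2,-d}(\OO^{\oplus N})$ has a full exceptional collection.
\end{lemma}

\begin{proof}
For $i,j\leqslant d$, let $\cK(i,j)$ be the stack of pairs $(K,u)$, where $K$ is a vector bundle of rank $2$ and degree $-d$ and $u\colon K\to\OO^{\oplus N}$ is a map, such that
\begin{itemize}
\item $\ker u$ contains no line bundle of degree at least $-i$, and
\item $K$ contains no line bundle of degree greater than $j-d$.
\end{itemize}
Here $\Ext^1(K,\OO)=0$, so these are smooth quotient stacks. We have $\cK(d,d)=\Sub_{2,-d}(\OO^{\oplus N})$. For $f=\lfloor d/2\rfloor$, the stack $\cK(f,f)$ is empty if $d$ is odd. If $d$ is even it is the Grassmannian $\mathrm{Gr}(2,N(f+1))$, which has a full exceptional collection \cite{Kap88}.

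Let $d/2<f\leqslant d$. As in Proposition \ref{flip}, consider in $\cK(f-1,f)$ the fixed stack $\cZ$ of pairs with $K=\OO(-f)\oplus\OO(f-d)$ and $\ker u=\OO(-f)$. It is the product of $B\Gm$ with a projective space.

Its attracting stack $\cS^+$ parametrises subsheaves $\OO(-f)\subset\ker u$. Such a subsheaf equals $\ker u$, and $u$ is injective on the quotient. The stack $\cS^-$ parametrises subsheaves $\OO(f-d)\subset K$. Such a subsheaf is the Harder--Narasimhan subbundle of $K$. In both cases the subsheaf is unique and has no infinitesimal deformation of the same kind. So $\cS^+$ and $\cS^-$ are closed substacks, with complements $\cK(f,f)$ and $\cK(f-1,f-1)$. Their codimensions are
\[
c^+=N(f+1)-(2f-d+1),\qquad c^-=2f-d-1 .
\]
As $f\leqslant d$, we get $c^+-c^-\geqslant(N-2)f+N>0$. The lemma follows from Proposition \ref{window} by induction on $f$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{C}]
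Let $Y$ be the hyperquot scheme, and put $e_1=\deg E_1$ and $e_2=\deg(E_2/E_1)$. We may assume that $Y$ is nonempty, so that $e_1\leqslant0$ and $e_1+e_2\leqslant0$.

Suppose $e_2\geqslant2$. A subsheaf $E_2\subset\OO^{\oplus N}$ of rank $2$ and degree $e_1+e_2$ has both summands of degree at least $e_1+e_2$. Hence $\Ext^1(\OO(e_1),E_2)=0$, and $Y$ is a projective bundle over $\Sub_{2,e_1+e_2}(\OO^{\oplus N})$. We conclude by Lemma \ref{quot}.

Suppose $e_2\leqslant1$. Let $S'$ be the projective space of subsheaves $E_1\subset\OO^{\oplus N}$. Then $Y=\bQ_{e_2}(F)$ for the family $F=\OO^{\oplus N}/E_1$ over $S'$. This family has rank $r=N-1\geqslant2$, and
\[
\chi=-e_1+r(1-e_2)\geqslant0 .
\]
Let $S\subset\Coh_{r,-e_1}$ be the quasicompact open substack of globally generated sheaves. A critical point of $w$ in $\cU_0$ would give a line bundle quotient of such a sheaf of degree at most $m=e_2-2<0$. There is no such quotient, so $\Sing(\cU_0)=0$.

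By Corollary \ref{chain} and \eqref{basechange}, the category $\Perf(Y)$ decomposes into copies of the categories $\Perf(\bT_n(F))$. The variety $\bT_n(F)$ parametrises line bundles $E'\subset\OO^{\oplus N}$ of degree $e_1+n$ together with an effective divisor of degree $n$, which determines $E_1\subset E'$. So it is empty or a product of two projective spaces. This proves the theorem.
\end{proof}

\end{document}
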